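\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\stmod}{\operatorname{\underline{mod}}}

\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Db}{\mathcal D^b}
\newcommand{\Dsg}{\mathcal D_{\mathrm{sg}}}
\newcommand{\rr}{\mathfrak r}
\newcommand{\bW}{\mathbf W}
\newcommand{\bC}{\mathbf C}
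\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[From triangulated categories to module categories: dimension]
{From triangulated categories to module categories: bounds on dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $\Gamma$ is the endomorphism algebra of a cluster-tilting object in a
Hom-finite triangulated category with Serre duality, then the singularity category of
$\Gamma$ has Rouquier dimension at most two and the bounded derived category has dimension
at most three. This includes all finite dimensional Jacobian algebras, and both bounds are
attained by one of them. The bounds also hold for the endomorphism algebra of every rigid
object in a $2$-Calabi-Yau category with a cluster-tilting object. It follows that many
module categories cannot be obtained from such a category by the localisation of Buan and
Marsh. The same method shows that the stable category of a periodic algebra of period
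$p\geq 2$ has dimension at most $p-2$.
\end{abstract}


\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field, and let $R$ be a rigid object in a $\Hom$-finite,
Krull-Schmidt triangulated $k$-category $\C$ with Serre duality.
Buan and Marsh~\cite{bm1,bm2} showed how to recover the category
$\module \End_{\C}(R)^{\op}$ from $\C$. One first factors out the subcategory $\X_R$ of
objects killed by $\Hom_{\C}(R,-)$, and then inverts the regular morphisms in $\C/\X_R$
by a calculus of fractions; see also~\cite{beligiannis}. Among the main examples of such
categories $\C$ are the $2$-Calabi-Yau categories with a cluster-tilting object,
for instance the cluster categories of Jacobi-finite quivers with potential~\cite{amiot}.

Here, we ask which module categories are obtained in this way.
Without a cluster-tilting object there is no restriction, even if $\C$ is $2$-Calabi-Yau
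(see Remark~\ref{r:necessary}). Nor is there a restriction in higher dimensions:
for each $d\geq 3$, Ladkani~\cite{ladkani} has realised every finite dimensional algebra
as the endomorphism algebra of a $d$-cluster-tilting object in a $d$-Calabi-Yau category.

If $T$ is a cluster-tilting object, then $\Gamma=\End_{\C}(T)^{\op}$ is Gorenstein of
dimension at most one~\cite{kr,kz}, and it is stably $3$-Calabi-Yau when $\C$ is
$2$-Calabi-Yau~\cite{kr}. However, a direct summand of $T$ corresponds to an algebra
$e\Gamma e$ with $e$ an idempotent, and neither property passes to $e\Gamma e$.
These results therefore leave open the possibility that every module category comes from a
rigid object in a cluster category.

We show that this is far from the case. The obstruction is Rouquier's
dimension~\cite{rouquier08}, which counts the cones needed to build a triangulated category
from one object. We apply it to the bounded derived category $\Db(A)$ and the singularity
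category $\Dsg(A)$ of an algebra $A$. The usual upper bounds, in terms of the global
dimension and the Loewy length, give nothing uniform for $\Gamma$: the first is infinite unless
$\Gamma$ is hereditary, and the second can be arbitrarily large.
Our main result is the following.
\vskip 0.3cm
\noindent \textbf{Theorem.}
{\itshape
Let $\C$ be a Hom-finite, Krull-Schmidt triangulated category with Serre duality, and let
$R$ be a direct summand of a cluster-tilting object in $\C$. (If $\C$ is $2$-Calabi-Yau and
has a cluster-tilting object, then $R$ can be any rigid object.) Put $A=\End_{\C}(R)^{\op}$.
\begin{enumerate}
\item[(a)] There is a module $M$ in $\module A$ such that every module in $\module A$ is a
direct summand of a module having a filtration with three factors, all in $\add M$.
\item[(b)] We have $\dim \Dsg(A)\leq 2$.
\item[(c)] We have $\dim \Db(A)\leq 3$.
\end{enumerate}
If $k$ is uncountable, there is a Jacobian algebra $A$ with eight simple modules for which
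none of the three bounds can be lowered.}
\vskip 0.3cm

No enhancement of $\C$ is assumed, and $k$ may have any characteristic.
The generators are explicit: for $R=T$ they are built from the socle series of the injective
$\Gamma$-modules. It follows, for example, that neither an exterior algebra on four generators
nor the group algebra in characteristic $p$ of a group of $p$-rank four is the endomorphism
algebra of a rigid object in a $2$-Calabi-Yau category with a cluster-tilting object
(Corollary~\ref{c:excluded}).

Our approach is to extract from $\C$ a single property of the simple $\Gamma$-modules:
their projective resolutions can be cut off in degree three by a map through which all radical
maps factor. We call the result an \emph{almost split $3$-resolution}.
We then coresolve a module functorially by filtered modules, and prove that the Hochschild
cocycle describing the first three steps is a coboundary. This gives (a) and (b).
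After one further step the bounding cochain can be chosen naturally, so the argument
extends to complexes and gives (c). The method works in any degree, and also gives:
\vskip 0.3cm
\noindent \textbf{Theorem.}
{\itshape
Let $\Lambda$ be a self-injective algebra and $p\geq 2$ an integer such that the $p$th syzygy
of each simple module is semisimple. Then $\dim\stmod\Lambda\leq p-2$ and
$\dim\Db(\Lambda)\leq p-1$. In particular, if $\stmod\Lambda$ is $d$-Calabi-Yau with
$d\geq 1$, then its dimension is at most $d-1$.}
\vskip 0.3cm

The closest earlier results known to us construct higher cluster-tilting objects.
Geiss, Leclerc and Schr\"oer~\cite{gls} did this for preprojective algebras of Dynkin type.
Iyama and Oppermann~\cite{io} found a $3$-cluster-tilting object in $\Dsg(\Gamma)$ when
$\Gamma$ is the $3$-preprojective algebra of an algebra of global dimension two, and this
implies (b) for those algebras. Such an object does not exist in general: the
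singularity category of the Jacobian algebra $\mathbb C[x]/(x^2)$ has no non-zero rigid object.
The least number of factors in a statement like (a), minus one, is the extension dimension
of $\module A$; see~\cite{zmh}. The use of the radical series to build a generator goes back
to Auslander~\cite{auslander}, and our lower bounds use methods of Rouquier~\cite{rouquier06},
Oppermann~\cite{oppermann} and Bergh, Iyengar, Krause and Oppermann~\cite{biko}.

There is a parallel with linear algebra which may help to explain the number three.
In a $3$-Calabi-Yau category, $\Ext^3(X,Y)$ is paired with $\Hom(Y,X)$ by a trace.
Every homomorphism of modules preserves the radical filtration, while the cocycles we consider
raise it strictly. Their composition is like a strictly triangular matrix, so one expects its
trace to vanish. The proof replaces this picture by an induction along the filtration.

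Section~\ref{s:notation} fixes notation and recalls the dimension of a triangulated category.
In Section~\ref{s:simples}, we construct the almost split resolutions.
In Section~\ref{s:filtered}, we introduce the functorial coresolution, and in
Section~\ref{s:cochains} we study its cocycles.
The upper bounds are proved in Section~\ref{s:main}, and Section~\ref{s:example} shows that
they are attained. Section~\ref{s:periodic} deals with periodic algebras.

\section{Notation}
\label{s:notation}

Throughout, $k$ is an algebraically closed field, $D=\Hom_k(-,k)$ and $\otimes=\otimes_k$.
Unless stated otherwise, algebras are finite dimensional and modules are finite dimensional left
modules. A module is \emph{torsionless} if it is a submodule of a projective module.
Maps are composed from right to left, and $\Sigma$ denotes the suspension in any triangulated
category.

Let $\C$ be a $\Hom$-finite, Krull-Schmidt triangulated $k$-category with a Serre functor $\nu$,
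so that $\Hom_{\C}(X,Y)\simeq D\Hom_{\C}(Y,\nu X)$ naturally. It is \emph{$d$-Calabi-Yau} if
$\nu\simeq\Sigma^d$. An object $R$ is \emph{rigid} if $\Hom_{\C}(R,\Sigma R)=0$, and an object
$T$ is \emph{cluster-tilting} if
$$\add T=\{X\in\C \mid \Hom_{\C}(T,\Sigma X)=0\}.$$
We fix a basic cluster-tilting object $T$, and put $\Gamma=\End_{\C}(T)^{\op}$ and
$H=\Hom_{\C}(T,-)$. The functor $H$ identifies $\add T$ with the category of projective
$\Gamma$-modules. We use two known facts.

\begin{proposition} \label{p:known}
\begin{enumerate}
\item[(a)] \cite[Thm.\ 4.3]{kz} The algebra $\Gamma$ has injective dimension at most one as a
left and as a right module over itself.
\item[(b)] \cite[Thms.\ 2.10 and 4.1]{air} If $\C$ is $2$-Calabi-Yau, then every rigid
object in $\C$ is a direct summand of a cluster-tilting object.
\end{enumerate}
\end{proposition}

Let $\T$ be a triangulated category. For objects or classes of objects $\mathcal U$ and
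$\mathcal V$, we write $\mathcal U*\mathcal V$ for the class of objects $X$ admitting a triangle
$U\to X\to V\to\Sigma U$ with $U$ in $\mathcal U$ and $V$ in $\mathcal V$. This operation is
associative. For an object $G$, let $\gen{G}_1=\add\{\Sigma^iG\mid i\in\mathbb Z\}$, and let
$\gen{G}_m$ consist of the direct summands of objects in $\gen{G}_1*\cdots*\gen{G}_1$
($m$ factors). The \emph{dimension} $\dim\T$ is the least $d\geq0$ such that $\T=\gen{G}_{d+1}$
for some $G$. A map $f$ is a \emph{$G$-ghost} if $\Hom_{\T}(\Sigma^iG,f)=0$ for all $i$.
We recall the ghost lemma; see e.g.~\cite[Sect.\ 4]{rouquier08}.

\begin{lemma} \label{l:ghost}
If $X$ lies in $\gen{G}_m$, then any composition of $m$ $G$-ghosts starting at $X$ is zero.
\end{lemma}

For upper bounds we use the following.

\begin{lemma} \label{l:tower}
Let $Y_i\to E_i\to Y_{i+1}\to\Sigma Y_i$ be triangles, for $0\leq i<m$. If the composition
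$Y_m\to\Sigma^mY_0$ of the connecting maps is zero, then $Y_0$ is a direct summand of an object in
$\Sigma^{1-m}E_{m-1}*\cdots*\Sigma^{-1}E_1*E_0$.
\end{lemma}
\begin{proof}
The cone of $\Sigma^{-i-1}Y_{i+1}\to\Sigma^{-i}Y_i$ is $\Sigma^{-i}E_i$. By the octahedral axiom,
the cone of the composition $\Sigma^{-m}Y_m\to Y_0$ lies in the given class. The composition is
zero, so its cone has $Y_0$ as a summand.
\end{proof}

For an algebra $\Lambda$, let $\Db(\Lambda)$ be the bounded derived category of
$\module\Lambda$, and $\Dsg(\Lambda)$ its quotient by the perfect complexes.
Truncating a projective resolution shows that each object of $\Db(\Lambda)$ is isomorphic to a
bounded complex of torsionless modules, and that each object of $\Dsg(\Lambda)$ is isomorphic to
a shift of a torsionless module.

Finally, let $e$ be an idempotent in $\Lambda$. The exact functor $X\mapsto eX$ from
$\module\Lambda$ to $\module e\Lambda e$ has the additive right inverse
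$\Lambda e\otimes_{e\Lambda e}-$. Hence it is dense, and so is the induced functor
$\Db(\Lambda)\to\Db(e\Lambda e)$.

\section{Properties of the simple $\Gamma$-modules}
\label{s:simples}

Let $\Lambda$ be an algebra with radical $\rr$, and let $n\geq1$.
An \emph{almost split $n$-resolution} of a simple module $S$ is an exact sequence
\begin{equation} \label{e:resolution}
0\to K\overset{\iota}{\to} P_{n-1}\to\cdots\to P_0\to S\to 0
\end{equation}
together with a map $q\colon Q\to K$, where $Q$ and the $P_i$ are projective, such that:
\begin{enumerate}
\item[(AS1)] Every map $Q\to\Lambda$ with image in $\rr$ factors through $\iota q$.
\item[(AS2)] We have $\Hom_{\Lambda}(\coker q,\Lambda)=0$.
\end{enumerate}
The sequence~\eqref{e:resolution} is not required to be minimal. We say that $\Lambda$
\emph{has almost split $n$-resolutions} if every simple module has one.

\begin{lemma} \label{l:radicalmaps}
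If \textup{(AS1)} holds, then for any module $Z$, every map $Q\to Z$ with image in $\rr Z$
factors through $\iota q$.
\end{lemma}
\begin{proof}
Choose a surjection $\Lambda^m\to Z$. It maps $\rr\Lambda^m$ onto $\rr Z$, so the given map lifts
to a map $Q\to\Lambda^m$ with image in $\rr\Lambda^m$. Now apply (AS1) to each component.
\end{proof}

Apart from Proposition~\ref{p:known}, the next result is the only place where the category $\C$
enters the proof of the upper bounds. The two triangles used are those which form an
Auslander-Reiten $4$-angle in the sense of Iyama and Yoshino~\cite{iy}.

\begin{proposition} \label{p:gamma}
The algebra $\Gamma$ has almost split $3$-resolutions.
\end{proposition}
\begin{proof}
We first note that if $T'\to X$ is a right $\add T$-approximation and
\begin{equation} \label{e:presentation}
T''\to T'\to X\to\Sigma T''
\end{equation}
is a triangle, then $H(\Sigma T'')=0$, so $T''$ lies in $\add T$.

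Let $S$ be a simple module. Choose a map $g\colon T_1\to T_0$ in $\add T$ with
$\coker Hg\simeq S$. We form triangles
$$U\overset{u}{\to}T_1\overset{g}{\to}T_0\to\Sigma U
\qquad\text{and}\qquad
\Sigma^{-1}U\overset{v}{\to}T_3\overset{h}{\to}T_2\overset{p}{\to}U,$$
where $p$ is a right $\add T$-approximation. Then $T_3$ lies in $\add T$. Since $Hp$ is
surjective, we have an exact sequence
$$0\to K\to HT_2\xrightarrow{H(up)}HT_1\xrightarrow{Hg}HT_0\to S\to0,$$
and $Hh$ induces a map $q\colon HT_3\to K$.

We check (AS1). Consider the autoequivalence $\Theta=\Sigma^{-1}\nu\Sigma^{-1}$. We have
$$\Hom_{\C}(T,\Sigma\Theta T)\simeq D\Hom_{\C}(\Sigma^{-1}T,T)=0,$$
so $\Theta T$ lies in $\add T$. Thus $\Theta$ permutes the indecomposable summands of $T$.
Serre duality also gives an isomorphism
$$\Hom_{\C}(\Sigma^{-1}U,X)\simeq D\Hom_{\C}(\Theta^{-1}X,\Sigma U),$$
natural in $X$. As $T$ is rigid, $H(\Sigma U)\simeq S$, so the functor $\Hom_{\C}(-,\Sigma U)$
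kills all radical maps in $\add T$. Therefore so does $\Hom_{\C}(\Sigma^{-1}U,-)$.
A map $HT_3\to HT$ with image in the radical has the form $Hf$ for a radical map
$f\colon T_3\to T$. We have just seen that $fv=0$, so $f$ factors through $h$, as required.

For (AS2), note that $\im Hh=\ker Hp$. Hence $\coker q\simeq\ker Hu$, and this is a quotient of
$HX$, where $X=\Sigma^{-1}T_0$. It is enough to show that $\Hom_{\Gamma}(HX,HT)=0$.
Take a triangle~\eqref{e:presentation}. A map $HX\to HT$, composed with the surjection
$HT'\to HX$, is induced by a map $T'\to T$ which vanishes on $T''$. This map factors through $X$,
and $\Hom_{\C}(X,T)=0$ because $T$ is rigid. So the original map is zero.
\end{proof}

\section{Filtered modules}
\label{s:filtered}

In this section and the next, $\Lambda$ is a basic algebra. We write $\Lambda=\ell\oplus\rr$,
where $\ell$ is a subalgebra isomorphic to a product of copies of $k$, and fix $L$ with
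$\rr^L=0$. We put $\rr^0=\Lambda$ and consider the left modules
$$W=\bigoplus_{1\leq j\leq L}D(\Lambda/\rr^j),\qquad
G=\bigoplus_{0\leq i<j\leq L}D(\rr^i/\rr^j).$$

A \emph{filtered module} is a module $X$ with submodules
$X=F^0X\supseteq F^1X\supseteq\cdots$ such that $F^LX=0$ and $\rr F^jX\subseteq F^{j+1}X$ for
all $j$. Thus the factors $F^jX/F^{j+1}X$ are semisimple. Morphisms are homomorphisms
preserving the filtrations. The \emph{radical filtration} $F^jX=\rr^jX$ is an example, and
every homomorphism preserves radical filtrations. For filtered modules $X$ and $Y$, we set
$$F^i\Hom_k(X,Y)=\{\varphi\mid\varphi(F^jX)\subseteq F^{i+j}Y\text{ for all }j\geq0\}.$$
This is a sub-bimodule of $\Hom_k(X,Y)$, and the indices $i$ add under composition.

For a filtered module $X$, define
$$F^j\bW X=\{f\in\Hom_{\ell}(\Lambda,X)\mid f(\rr^i)\subseteq F^{i+j}X\text{ for all }i\geq0\}$$
and $\bW X=F^0\bW X$. With the action $(af)(b)=f(ba)$, this is a filtered module. It depends
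additively and functorially on the underlying filtered $\ell$-module of $X$.
There is an injective morphism $\eta\colon X\to\bW X$, given by $\eta(x)(b)=bx$.
Let $\bC X$ be its cokernel, with the quotient filtration. We obtain an exact sequence
\begin{equation} \label{e:basic}
0\to X\overset{\eta}{\to}\bW X\overset{\pi}{\to}\bC X\to0,
\end{equation}
natural in $X$.

\begin{lemma} \label{l:derivation}
The map $\pi$ has a natural $k$-linear section $s$ such that the derivation
$$\theta_X\colon\Lambda\to\Hom_k(\bC X,X),\qquad \theta_X(a)=\eta^{-1}(as-sa),$$
takes values in $F^1\Hom_k(\bC X,X)$.
\end{lemma}
\begin{proof}
The map $\epsilon\colon\bW X\to X$, $f\mapsto f(1)$, is a natural $k$-linear retraction of
$\eta$ which preserves the filtrations. Define $s$ by $s\pi=1-\eta\epsilon$. Then $s$ preserves
the filtrations and $\epsilon s=0$, so $\theta_X(a)=\epsilon as$.
Let $y\in F^j\bC X$ and $f=s(y)$, so that $\theta_X(a)(y)=f(a)$.
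If $a\in\ell$, then $f(a)=af(1)=0$. If $a\in\rr$, then $f(a)\in F^{j+1}X$, since
$f\in F^j\bW X$.
\end{proof}

We apply $\bW$ and $\bC$ to complexes term by term.

\begin{lemma} \label{l:levelone}
\begin{enumerate}
\item[(a)] If $X$ is a filtered module, then $\bW X$ lies in $\add W$.
\item[(b)] If $X$ is a bounded complex of filtered modules, then $\bW X$ lies in the
subcategory $\gen{G}_1$ of $\Db(\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a simple $\ell$-module $S$ and $1\leq j\leq L$, let $S(j)$ be $S$ filtered so that
$F^{j-1}=S$ and $F^j=0$. Each filtered $\ell$-module is a direct sum of such objects, and
$\bW S(j)=\Hom_{\ell}(\Lambda/\rr^j,S)$ is a summand of $D(\Lambda/\rr^j)$. This proves (a).

Filtered $\ell$-modules of length $L$ are the same as projective modules over a product of path
algebras of the linearly oriented quiver $A_L$. This algebra is hereditary, so a bounded complex of
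projective modules is a direct sum of contractible complexes and shifts of minimal projective
resolutions of indecomposable modules. Hence, as a complex of filtered $\ell$-modules, $X$ is a
direct sum of shifts of objects $S(j)$ and of two-term complexes $S(i)\to S(j)$, where $i\leq j$
and the map is the identity on $S$. The functor $\bW$ sends this map to an injection with
cokernel $\Hom_{\ell}(\rr^i/\rr^j,S)$, which is a summand of $D(\rr^i/\rr^j)$. This proves (b).
\end{proof}

\section{Hochschild cochains}
\label{s:cochains}

We now assume that $\Lambda$ has almost split $n$-resolutions. Our first step is to lift them to
bimodules.

\begin{lemma} \label{l:bimodules}
There is a resolution $(P_{\bullet},d)$ of $\Lambda$ by finitely generated projective bimodules,
having the bar resolution as a direct summand, and a map $\tilde q\colon Q\to P_n$ from a finitely
generated projective bimodule, with the following property. Put $K=d(P_n)$ and
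$q=d\tilde q\colon Q\to K$. Then, for each simple module $S$, the resolution
$P_{\bullet}\otimes_{\Lambda}S$ and the map $q\otimes_{\Lambda}S$ give an almost split
$n$-resolution of $S$.
\end{lemma}
\begin{proof}
In any sequence~\eqref{e:resolution}, the inclusion $\iota$ is the direct sum of the
corresponding inclusion in the minimal resolution, an identity map $P'\to P'$ and a map
$0\to P''$, with $P'$ and $P''$ projective. The existence of a map $q$ satisfying (AS1) and (AS2)
does not depend on $P''$. It also persists when we add a summand to $P'$, as we can add the
identity map of this summand to $q$.

Let $P_{\bullet}$ be the direct sum of the bar resolution and of the identity map of
$(\Lambda\otimes\Lambda)^m$, placed in degrees $n$ and $n-1$. The augmented complex splits as a
complex of right modules. So $P_{\bullet}\otimes_{\Lambda}S$ is a projective resolution of $S$
with $n$th syzygy $K\otimes_{\Lambda}S$, and its module $P'$ has $\Lambda^m$ as a summand.
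For large $m$ we thus have, for each simple module $S$, a map
$q_S\colon Q_S\to K\otimes_{\Lambda}S$ satisfying (AS1) and (AS2).

Let $e_S\in\ell$ be the primitive idempotent corresponding to $S$. Since $S$ is one-dimensional,
$P_ne_S$ maps onto $K\otimes_{\Lambda}S$, and we can lift $q_S$ to a map $Q_S\to P_ne_S$.
These lifts define a bimodule map $\tilde q$ from $Q=\bigoplus_SQ_S\otimes e_S\Lambda$ to $P_n$,
with $q\otimes_{\Lambda}S=q_S$.
\end{proof}

For a bimodule $B$, let $(C^*(B),\delta)$ be the complex of bimodule maps from $P_{\bullet}$ to
$B$. The Hochschild cochain complex of $B$ is a direct summand of it, naturally in $B$.
We call a cochain $u\in C^n(B)$ \emph{reduced} if $u\tilde q=0$.

\begin{lemma} \label{l:key}
Let $X$ be a filtered module, let $Y$ be a module with its radical filtration, and put
$B=\Hom_k(X,Y)$.
\begin{enumerate}
\item[(a)] For each $u\in C^n(F^1B)$ there is $v\in C^{n-1}(F^0B)$ such that $u-\delta v$ is
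reduced.
\item[(b)] If $Y$ is torsionless, then every reduced cocycle in $C^n(B)$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
For a module $Z$, we write $QZ=Q\otimes_{\Lambda}Z$ and $PZ=P_{n-1}\otimes_{\Lambda}Z$. These are
exact functors taking values in projective modules, and $d\tilde q$ induces a natural map
$\kappa\colon QZ\to PZ$.

(a) By adjunction, $u\tilde q$ corresponds to a homomorphism $\varphi\colon QX\to Y$ with
$\varphi(QF^jX)\subseteq\rr^{j+1}Y$ for all $j$. We need a homomorphism $\psi\colon PX\to Y$
with $\psi\kappa=\varphi$ and $\psi(PF^jX)\subseteq\rr^jY$ for all $j$.
By descending induction, starting with $\psi_L=0$, we construct maps
$$\psi_j\colon PF^jX\to\rr^jY$$
such that $\psi_j$ extends $\psi_{j+1}$ and $\psi_j\kappa=\varphi$ on $QF^jX$.

Suppose that $\psi_{j+1}$ is given, and let $V=F^jX/F^{j+1}X$. The inclusion of $PF^{j+1}X$ in
$PF^jX$ splits, since its cokernel $PV$ is projective. So $\psi_{j+1}$ extends to a map
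$\psi'\colon PF^jX\to\rr^{j+1}Y$. The difference $\varphi-\psi'\kappa$, defined on $QF^jX$,
vanishes on $QF^{j+1}X$ and has image in $\rr^{j+1}Y$. It therefore induces a map
$QV\to\rr^jY$ with image in the radical of $\rr^jY$.
As $V$ is semisimple, Lemma~\ref{l:radicalmaps} shows that this map equals $\chi\kappa$ for some
$\chi\colon PV\to\rr^jY$. Let $\psi_j$ be the sum of $\psi'$ and the composition of $\chi$ with
the projection $PF^jX\to PV$. This completes the induction, and we take $\psi=\psi_0$.

(b) A cocycle in $C^n(B)$ is a bimodule map $K\to B$, and it is reduced if it factors through
$\coker q$. It then corresponds to a homomorphism $(\coker q)\otimes_{\Lambda}X\to Y$.
A composition series of $X$ induces a filtration of $(\coker q)\otimes_{\Lambda}X$ whose factors
are quotients of the modules $\coker q_S$. By (AS2), these have no non-zero maps to a torsionless
module.
\end{proof}

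Let $Y$ be a module with its radical filtration. Applying $\bC$ repeatedly gives filtered
modules $\bC^iY$; their filtrations need not be the radical ones. For $m\geq1$, consider the cup
product
$$c_m(Y)=\theta_Y\cup\theta_{\bC Y}\cup\cdots\cup\theta_{\bC^{m-1}Y}.$$
It sends $(a_1,\dots,a_m)$ to the composition $\theta_Y(a_1)\cdots\theta_{\bC^{m-1}Y}(a_m)$.
This is a Hochschild $m$-cocycle, natural in $Y$, and by Lemma~\ref{l:derivation} it takes values
in $F^1\Hom_k(\bC^mY,Y)$.

\begin{proposition} \label{p:coboundary}
Let $Y$ be a torsionless module.
\begin{enumerate}
\item[(a)] The cocycle $c_n(Y)$ is a coboundary.
\item[(b)] We have $c_{n+1}(Y)=\delta u_Y$ for Hochschild cochains $u_Y$ which are natural in
$Y$, i.e.\ which satisfy $g\circ u_Y=u_{Y'}\circ\bC^{n+1}g$ for each map $g\colon Y\to Y'$ of
torsionless modules.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{l:key}(a), there is a cochain $v$ with values in $F^0\Hom_k(\bC^nY,Y)$ such that
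$c_n(Y)-\delta v$ is reduced. This is a cocycle, so it is zero by Lemma~\ref{l:key}(b).
Projecting onto the Hochschild complex, we may assume that $v$ is a Hochschild cochain.
This proves (a).

The $n$-cochain $v\cup\theta_{\bC^nY}$ takes values in $F^1\Hom_k(\bC^{n+1}Y,Y)$, and its
coboundary is $c_{n+1}(Y)$. Applying Lemma~\ref{l:key}(a) to it, we obtain a \emph{reduced}
cochain $w_Y$ with $\delta w_Y=c_{n+1}(Y)$. Choose such a cochain for each torsionless module.
Given $g\colon Y\to Y'$, consider
$$g\circ w_Y-w_{Y'}\circ\bC^{n+1}g\ \in\ C^n(\Hom_k(\bC^{n+1}Y,Y')).$$
It is reduced, and it is a cocycle because $c_{n+1}$ is natural. By Lemma~\ref{l:key}(b), it is
zero. We take $u_Y$ to be the projection of $w_Y$ onto the Hochschild complex.
\end{proof}

\section{The derived category of $\Gamma$ has dimension at most three}
\label{s:main}

We first prove the bounds for any algebra with almost split resolutions. Recall the modules $W$
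and $G$ from Section~\ref{s:filtered}.

\begin{theorem} \label{t:general}
Let $\Lambda$ be a basic algebra with almost split $n$-resolutions.
\begin{enumerate}
\item[(a)] In $\Db(\Lambda)$, each torsionless module is a direct summand of an object in
$\Sigma^{1-n}W_{n-1}*\cdots*\Sigma^{-1}W_1*W_0$ for some modules $W_i$ in $\add W$.
In particular, $\Dsg(\Lambda)=\gen{W}_n$.
\item[(b)] We have $\Db(\Lambda)=\gen{G}_{n+1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We recall how Hochschild cocycles give morphisms in the derived category.
Let $X$ and $Y$ be bounded complexes of modules, and let $Z(X,Y)$ be the bimodule of $k$-linear
chain maps from $X$ to $Y$. An $m$-cocycle with values in $Z(X,Y)$ defines a chain map from the
total complex of the bar resolution of $X$ to $\Sigma^mY$, and a coboundary defines a
null-homotopic map. So we have a homomorphism
$$\HH^m(\Lambda,Z(X,Y))\to\Hom_{\Db(\Lambda)}(X,\Sigma^mY).$$
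Up to sign, it takes cup products to compositions. Also up to sign, if a short exact sequence of
complexes is split by a $k$-linear chain map, it takes the associated derivation to the connecting
map.

Let $Y$ be a bounded complex of torsionless modules, each with its radical filtration.
The sequences~\eqref{e:basic} give triangles
$$\bC^iY\to\bW\bC^iY\to\bC^{i+1}Y\to\Sigma\bC^iY$$
in $\Db(\Lambda)$. The sections in Lemma~\ref{l:derivation} are natural, so they are chain maps.
Hence the composition $\gamma_m\colon\bC^mY\to\Sigma^mY$ of the first $m$ connecting maps is, up
to sign, given by the cocycle with values in $Z(\bC^mY,Y)$ whose components are the $c_m(Y^j)$.

If $Y$ is a module, then $\gamma_n=0$ by Proposition~\ref{p:coboundary}(a). So (a) follows from
Lemmas~\ref{l:tower} and~\ref{l:levelone}(a).
In general, the cochains $u_{Y^j}$ of Proposition~\ref{p:coboundary}(b) commute with the
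differentials, so together they form a cochain with values in $Z(\bC^{n+1}Y,Y)$.
Hence $\gamma_{n+1}=0$, and $Y$ lies in $\gen{G}_{n+1}$ by Lemmas~\ref{l:tower}
and~\ref{l:levelone}(b). Every object of $\Db(\Lambda)$ is isomorphic to such a complex $Y$,
so (b) follows.
\end{proof}

For $\Gamma$, we can pass from torsionless modules to all modules without using a further
extension. We write $\Omega$ and $\Omega^{-1}$ for minimal syzygies and cosyzygies.

\begin{proposition} \label{p:threefactors}
Every $\Gamma$-module $X$ is a direct summand of a module $Z$ with submodules $Z_1\subseteq Z_2$
such that
$$Z_1\in\add(\Gamma\oplus\Omega W),\qquad Z_2/Z_1\in\add W,\qquad Z/Z_2\in\add\Omega^{-1}W.$$
\end{proposition}
\begin{proof}
We work in $\Db(\Gamma)$. Let $P\to X$ be a projective cover. By Proposition~\ref{p:gamma} and
Theorem~\ref{t:general}(a), there is an object $\Omega X\oplus Y$ in
$\Sigma^{-2}W_2*\Sigma^{-1}W_1*W_0$, with the $W_i$ in $\add W$. Map it to $P$ by the inclusion
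on $\Omega X$ and by zero on $Y$. The cone $X'=X\oplus\Sigma Y$ lies in
$P*\Sigma^{-1}W_2*W_1*\Sigma W_0$. By Proposition~\ref{p:known}(a) we have
$\Ext^2_{\Gamma}(W_2,P)=0$, and therefore
$$X'\in(P\oplus\Sigma^{-1}W_2)*W_1*\Sigma W_0.$$

It remains to replace the two outer factors by modules. An injective envelope $W_0\to I$ gives a
triangle $I\to\Omega^{-1}W_0\to\Sigma W_0\to\Sigma I$. Complete the composition
$X'\to\Sigma W_0\to\Sigma I$ to a triangle $X''\to X'\to\Sigma I\to\Sigma X''$.
The octahedral axiom gives
$$X''\in(P\oplus\Sigma^{-1}W_2)*W_1*\Omega^{-1}W_0.$$
Since $\Ext^1_{\Gamma}(X,I)=0$, the split monomorphism $X\to X'$ factors through $X''$.
So $X$ is a summand of $X''$.

Dually, a projective cover $P'\to W_2$ gives a map
$\Sigma^{-1}P'\to P\oplus\Sigma^{-1}W_2$ with cone $P\oplus\Omega W_2$. Let $Z$ be the cone of the
composition $\Sigma^{-1}P'\to X''$. Then
$$Z\in(P\oplus\Omega W_2)*W_1*\Omega^{-1}W_0,$$
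so $Z$ is a module with a filtration as required. Since $\Ext^1_{\Gamma}(P',X)=0$, the split
epimorphism $X''\to X$ factors through $Z$.
\end{proof}

\begin{theorem} \label{t:main}
Let $\C$ be a Hom-finite, Krull-Schmidt triangulated category with Serre duality, containing a
cluster-tilting object. Let $R$ be a direct summand of a cluster-tilting object or, if $\C$ is
$2$-Calabi-Yau, any rigid object. Put $A=\End_{\C}(R)^{\op}$.
\begin{enumerate}
\item[(a)] There is an $A$-module $M$ such that every $A$-module is a direct summand of a module
having a filtration with three factors, all in $\add M$.
\item[(b)] We have $\dim\Dsg(A)\leq2$.
\item[(c)] We have $\dim\Db(A)\leq3$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{p:known}(b), we may choose $T$ so that $R$ lies in $\add T$.
The statements are Morita invariant, so we may assume that $A=e\Gamma e$ for an idempotent $e$.
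Multiplication by $e$ is exact, and it is dense both on modules and on bounded derived categories.
So (a) follows from Proposition~\ref{p:threefactors}, with
$$M=e(\Gamma\oplus\Omega W\oplus W\oplus\Omega^{-1}W).$$
Each object of $\Dsg(A)$ is isomorphic to a shift of a module, so (a) gives
$\Dsg(A)=\gen{M}_3$. Finally, Proposition~\ref{p:gamma} and Theorem~\ref{t:general}(b) give
$\Db(A)=\gen{eG}_4$.
\end{proof}

By~\cite[Thm.\ 3.6]{amiot}, the theorem applies to every finite dimensional Jacobian algebra.
Combining it with known lower bounds, we obtain:

\begin{corollary} \label{c:excluded}
Let $\C$ and $R$ be as in Theorem~\ref{t:main}. Then the localisation of $\C/\X_R$ at its regular
morphisms is not equivalent to $\module A$ for any of the following algebras $A$:
\begin{enumerate}
\item[(a)] an exterior algebra on at least four generators;
\item[(b)] a commutative local complete intersection of codimension at least four;
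\item[(c)] the group algebra of a finite group of $p$-rank at least four, where $p$ is the
characteristic of $k$;
\item[(d)] an algebra derived equivalent to a smooth projective variety of dimension at least four.
\end{enumerate}
\end{corollary}
\begin{proof}
By the main theorem of~\cite{bm2}, the localisation is equivalent to $\module\End_{\C}(R)^{\op}$.
We have $\dim\Dsg(A)\geq3$ in case (a) by~\cite{rouquier06}, and in cases (b) and (c)
by~\cite{biko}. In case (d), $\dim\Db(A)\geq4$ by~\cite[Sect.\ 7]{rouquier08}.
\end{proof}

\begin{remark} \label{r:necessary}
The cluster-tilting object is needed. For any algebra $A$, regard the trivial extension
$B=A\oplus\Sigma^{-2}DA$ as a dg algebra with zero differential. Then $DB\simeq\Sigma^2B$ as
bimodules, so the perfect derived category $\per B$ is Hom-finite and $2$-Calabi-Yau.
The object $B$ is rigid, and $\End(B)^{\op}\simeq A$.
\end{remark}

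\section{The bounds are attained}
\label{s:example}

In this section we assume that $k$ is uncountable.

Let $\Pi'$ be the (infinite dimensional) preprojective algebra of the Kronecker quiver. It has
arrows $x,y\colon1\to2$ and $x^*,y^*\colon2\to1$, with relations
$$x^*x+y^*y=0,\qquad xx^*+yy^*=0.$$
Let $\Pi$ be the preprojective algebra of type $D_4$. It has arrows $a_i\colon i\to0$ and
$a_i^*\colon0\to i$ for $i=1,2,3$, with relations $a_i^*a_i=0$ and $\sum_ia_ia_i^*=0$.
We grade both algebras by the number of starred arrows, and write $B=\Pi'_0$ for the Kronecker
algebra. Our example is the subalgebra
$$J=\bigoplus_{m\geq0}\Pi'_m\otimes\Pi_m$$
of $\Pi'\otimes\Pi$. It is finite dimensional, since $\Pi$ is, and it has eight simple modules.

The algebra $J_0=B\otimes\Pi_0$ has global dimension two. By~\cite{ringel}, $\Pi'$ is the tensor
algebra of $\Ext^1_B(DB,B)$ over $B$, and similarly for $\Pi$. So, by the K\"unneth formula, $J$
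is the tensor algebra of $\Ext^2_{J_0}(DJ_0,J_0)$ over $J_0$. It follows
from~\cite[Sect.\ 4]{amiot} that $J$ is the endomorphism algebra of a cluster-tilting object in a
Hom-finite $2$-Calabi-Yau category, and from~\cite[Sect.\ 6]{keller11} that it is Jacobian.
Theorem~\ref{t:main}, applied to the opposite category, thus holds with $A=J$.

We will use two families of modules. For $\lambda\in k$, let $N_{\lambda}$ be the $\Pi'$-module
with $k$ at each vertex and
$$x=1,\qquad y=\lambda,\qquad x^*=-\lambda,\qquad y^*=1.$$
For $\mu\in k$, let $M_{\mu}$ be the $\Pi$-module with basis $b,b'$ at the vertex $0$ and $b_i$ at
the vertex $i$, where
$$a_i^*b=b_i,\quad a_i^*b'=0,\quad a_1b_1=b',\quad a_2b_2=\mu b',\quad a_3b_3=-(1+\mu)b'.$$
The same formulas make sense with parameters in any commutative $k$-algebra. The parameters
$\lambda+\varepsilon$ and $\mu+\varepsilon$ in $k[\varepsilon]/(\varepsilon^2)$ give
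self-extensions $\alpha$ of $N_{\lambda}$ and $\beta$ of $M_{\mu}$. The element $y-\lambda x$
kills $N_{\lambda}$ but not $N_{\lambda+\varepsilon}$, so $\alpha$ does not split over $B$.
In the same way, the element $a_2a_2^*-\mu a_1a_1^*$ shows that $\beta$ does not split.

The element $z=y^*x+xy^*$ of $\Pi'_1$ commutes with $B$, since $zx=xy^*x=xz$ and
$zy=-xx^*x=yz$. So there is an algebra homomorphism
$$\phi\colon B\otimes\Pi\to J,\qquad a\otimes w\mapsto az^m\otimes w\quad\text{for }w\in\Pi_m.$$
For any $\Pi$-module $M$, we can regard $N_{\lambda}\otimes M$ as a $J$-module. As $z$ acts as the
identity on $N_{\lambda}$, its restriction along $\phi$ is the usual tensor product of the
$B$-module $N_{\lambda}$ with $M$. The same holds for $N_{\lambda+\varepsilon}$.

The following lemma is a form of Oppermann's method of lattices~\cite{oppermann}.

\begin{lemma} \label{l:generic}
Given countably many complexes of finitely generated projective modules over a polynomial ring
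$\mathcal O=k[t_1,\dots,t_r]$, there is a point $t\in k^r$, with residue field $k_t$, having the
following property. For each of these complexes $C$ and each exact sequence
$0\to k_t\to V\to k_t\to0$ of $\mathcal O$-modules, the connecting maps in the cohomology of
$C\otimes_{\mathcal O}k_t$ vanish.
\end{lemma}
\begin{proof}
As $k$ is uncountable, there is a point $t$ at which all the differentials have their maximal
rank. Over the local ring at $t$, each differential then has a free cokernel. So the cohomology
modules are free and cohomology commutes with tensor products. The result follows.
\end{proof}

\begin{proposition} \label{p:sharpsg}
We have $\dim\Dsg(J)=2$.
\end{proposition}
\begin{proof}
Let $U$ be any object of $\Dsg(J)$. Since $J$ is Gorenstein of dimension at most one,
by~\cite{buchweitz} there is a complex $P$ of finitely generated projective modules (a complete
resolution of $U$) such that the cohomology of $\Hom_J(P,X)$ computes the maps from $U$ to the
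shifts of a module $X$ in $\Dsg(J)$. Moreover,
$\Ext^2_J(X,X)\simeq\Hom_{\Dsg(J)}(X,\Sigma^2X)$.

Apply Lemma~\ref{l:generic} to the complex $\Hom_J(P,N_{t_1}\otimes M_{t_2})$ over $k[t_1,t_2]$.
We obtain a point $(\lambda,\mu)$ such that the self-extensions $\alpha\otimes1$ and
$1\otimes\beta$ of $X=N_{\lambda}\otimes M_{\mu}$ are $U$-ghosts. Their product in
$\Ext^2_J(X,X)$ restricts along $\phi$ to $\pm\alpha\otimes\beta$, which is non-zero by the
K\"unneth formula. By Lemma~\ref{l:ghost}, $X$ does not lie in $\gen{U}_2$. So
$\dim\Dsg(J)\geq2$, and Theorem~\ref{t:main} gives equality.
\end{proof}

For the derived category we use the algebra $E=e_0\Pi e_0$. It is given by the generators
$a_ia_i^*$, subject to the relations that each has square zero and that their sum is zero.
So $E$ is an exterior algebra on two generators. The next argument uses Koszul objects, in the
manner of~\cite{biko}.

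\begin{lemma} \label{l:exterior}
There are objects $V_1,V_2,\dots$ in $\Db(E)$ such that, for any object $U$ of $\Db(E)$, some
$V_m$ is the source of a non-zero composition of two $U$-ghosts.
\end{lemma}
\begin{proof}
By Koszul duality (see~\cite[Sect.\ 10]{keller94}), $\Db(E)$ is equivalent to $\per S$, where
$S=k[u,v]$ has zero differential and $u$ and $v$ have degree one. We work in $\per S$, on which the
homogeneous elements of $S$ of even degree act centrally. Define $V'_m$ and $V_m$ by triangles
\begin{gather*}
\Sigma^{-2m}S\xrightarrow{u^{2m}}S\to V'_m\xrightarrow{\partial'}\Sigma^{1-2m}S,\\
\Sigma^{-2m}V'_m\xrightarrow{v^{2m}}V'_m\to V_m\xrightarrow{\partial}\Sigma^{1-2m}V'_m.
\end{gather*}
Since $u^{2m},v^{2m}$ is a regular sequence, $\partial$ and $\partial'$ vanish on cohomology.
Applying the graded $\Hom$ functor $\Hom^*(-,S)$ to the two triangles, we see that
$\Hom^*(V_m,S)$ is a free module of rank one over $S/(u^{2m},v^{2m})$, generated by
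$\partial'\partial$.

Let $U$ be in $\per S$. A maximal linearly independent set of homogeneous elements in the
cohomology of $U$ gives a triangle $F\to U\to Z\to\Sigma F$, where $F$ is a finite sum of shifts
of $S$ and the cohomology of $Z$ is a finitely generated torsion module. The objects $X$ for which
$\Hom^*(X,Z)$ is killed by a non-zero homogeneous element of even degree form a thick subcategory.
It contains $S$, and hence $Z$. So $f\cdot1_Z=0$ for some such element $f$, and then $f\cdot1_U$
factors through a shift of $F$.

It follows that $f\partial$ and $f\partial'$ are $U$-ghosts. Their composition is
$f^2\partial'\partial$, which is non-zero when $m>\deg f$.
\end{proof}

\begin{proposition} \label{p:sharpb}
We have $\dim\Db(J)=3$.
\end{proposition}
\begin{proof}
Restriction along $\phi$, followed by multiplication by $1\otimes e_0$, gives a triangle functor
$\Db(J)\to\Db(B\otimes E)$. Since $\Db(\Pi)\to\Db(E)$ is dense, the essential image of this functor
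contains all the objects $N_{\lambda}\otimes V_m$. If $\dim\Db(J)\leq2$, there is therefore an
object $U$ of $\Db(B\otimes E)$ such that they all lie in $\gen{U}_3$.

Let $P$ be a projective resolution of $U$. Applying Lemma~\ref{l:generic} to the complexes
$\Hom_{B\otimes E}(P,N_{t_1}\otimes V_m)$ over $k[t_1]$, we find $\lambda$ such that
$$\alpha\otimes1\colon N_{\lambda}\otimes V_m\to\Sigma N_{\lambda}\otimes V_m$$
is a $U$-ghost for every $m$. As $B$ is hereditary, $U'=DN_{\lambda}\otimes^{\mathbf L}_BU$ lies
in $\Db(E)$. By adjunction,
$$\Hom_{\Db(B\otimes E)}(U,N_{\lambda}\otimes V)\simeq\Hom_{\Db(E)}(U',V),$$
naturally in $V$. By Lemma~\ref{l:exterior}, there are $U'$-ghosts $g$ and $g'$ such that $g'g$ is
a non-zero map starting at some $V_m$. Then $\alpha\otimes1$, $1\otimes g$ and $1\otimes g'$ are
$U$-ghosts. Their composition is $\pm\alpha\otimes g'g$, which is non-zero by the K\"unneth
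formula. This contradicts Lemma~\ref{l:ghost}. So $\dim\Db(J)\geq3$, and Theorem~\ref{t:main}
gives equality.
\end{proof}

Proposition~\ref{p:sharpsg} shows that two factors do not suffice in Theorem~\ref{t:main}(a).
This completes the proof of the first theorem in the introduction.

\begin{remark}
The representation dimension~\cite{auslander} of a non-semisimple algebra $\Lambda$ is at least
$\dim\Dsg(\Lambda)+2$, so that of $J$ is at least four. We do not know whether the representation
dimension of $\Gamma$ is always at most four. Our argument does not show this, since it makes a
class vanish in $\Ext^3_{\Gamma}$, rather than in the relative $\Ext$ group defined by a
generator-cogenerator.
\end{remark}

\section{Periodic algebras}
\label{s:periodic}

Theorem~\ref{t:general} also applies when there is no triangulated category $\C$ in the background.
Recall that $\Dsg(\Lambda)$ is the stable category $\stmod\Lambda$ when $\Lambda$ is
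self-injective~\cite{buchweitz}.

\begin{theorem} \label{t:periodic}
Let $\Lambda$ be a self-injective algebra and let $p\geq2$. Suppose that $\Omega^pS$ is semisimple
for every simple module $S$. Then
$$\dim\stmod\Lambda\leq p-2\qquad\text{and}\qquad\dim\Db(\Lambda)\leq p-1.$$
\end{theorem}
\begin{proof}
We may assume that $\Lambda$ is basic. Let $P_{\bullet}$ be a minimal projective resolution of a
simple module $S$, and let $q\colon P_{p-1}\to\Omega^{p-1}S$ be the projective cover. We claim that
this is an almost split $(p-1)$-resolution. As $q$ is surjective, (AS2) holds.

A non-isomorphism between indecomposable projective-injective modules is not injective, so it kills
the socle. Hence a map $P_{p-1}\to\Lambda$ with image in $\rr$ kills the socle of $P_{p-1}$, which
contains $\ker q=\Omega^pS$. It therefore factors through $\Omega^{p-1}S$, and it extends to
$P_{p-2}$ because $\Lambda$ is injective. So (AS1) holds, and we can apply
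Theorem~\ref{t:general} with $n=p-1$.
\end{proof}

The hypothesis holds if $\Lambda$ is periodic, or twisted periodic, of period $p$, that is, if the
$p$th syzygy of the bimodule $\Lambda$ is $\Lambda$ up to a twist by an automorphism.
It also holds in the following situation.

\begin{corollary}
Let $\Lambda$ be a self-injective algebra such that $\stmod\Lambda$ is $d$-Calabi-Yau for some
$d\geq1$. Then $\dim\stmod\Lambda\leq d-1$ and $\dim\Db(\Lambda)\leq d$.
\end{corollary}
\begin{proof}
The Serre functor of $\stmod\Lambda$ is the composition of $\Omega$ with the Nakayama functor, and
the suspension is $\Omega^{-1}$. So $\Omega^{d+1}$ is inverse to the Nakayama functor on
$\stmod\Lambda$. In particular, it takes non-projective simple modules to simple modules, and
Theorem~\ref{t:periodic} applies with $p=d+1$.
\end{proof}

\end{document}
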